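\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\renewcommand\labelenumi{\textup{(\roman{enumi})}}
\newcommand\E{\operatorname{\mathbb E}}
\newcommand\bbR{\mathbb R}
\newcommand\cH{\mathcal H}
\newcommand\ii{\mathrm i}
\newcommand\dd{\,\mathrm d}
\newcommand\norm[1]{\lVert#1\rVert}
\newcommand\opnorm[1]{\lVert#1\rVert_{\mathrm{op}}}
\newcommand\ip[1]{\langle#1\rangle}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}
\newcommand\pto{\overset{\mathrm p}{\longrightarrow}}

\title[On normal increments of isotropic fields]
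{On normal increments of isotropic random fields in Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Gaussian isotropic fields on an infinite-dimensional Hilbert space, and on
its unit sphere, were found by Schoenberg (1938, 1942). We show that they are
singled out among all isotropic fields by one-dimensional distributions. If a
field is isotropic and continuous in probability, and one increment $X(x)-X(y)$
is normal (on the sphere, for points at an acute angle), then the increments
are those of a mixture of Gaussian fields. If each increment is normal, they are
jointly Gaussian. In particular, this characterizes L\'evy's Brownian motion.

The results extend from sequences to fields the recent theorem of Zheng and Zhou
that an infinite exchangeable sequence with a Gaussian pair is Gaussian. The
proof also yields a criterion for asymptotic normality of all chaos components
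of a function of a Gaussian vector. A related result is proved for exchangeable
arrays.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

A random field is \emph{isotropic} if its distribution is preserved by the
symmetries of the space on which it is defined. Isotropic models that are valid
in every dimension are the same thing as isotropic fields on an
infinite-dimensional space. The best known example is L\'evy's Brownian motion
\cite{Levy}. There are also many non-Gaussian examples, for instance nonlinear
functions of Gaussian ones. We ask how much normality has to be assumed in order
to exclude these.

Throughout, $\cH$ is a separable real Hilbert space of infinite dimension and
$S$ is its unit sphere. Random fields are real-valued and, except in
Example~\ref{E:cont}, continuous in probability. Normal distributions may be
degenerate. No moments are assumed.

\begin{definition}\label{D:sphere}
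A field $X$ on $S$ is \emph{isotropic} if $(X(gx))_{x\in S}$ has the same
finite-dimensional distributions as $X$ for every orthogonal map $g$ of $\cH$.
\end{definition}

\begin{definition}\label{D:space}
A field $X$ on $\cH$ has \emph{isotropic increments} if the finite-dimensional
distributions of $(X(gx)-X(gy))_{x,y\in\cH}$ are the same for all surjective
isometries $g$ of $\cH$. It is \emph{stationary and isotropic} if this holds for
$(X(gx))_{x\in\cH}$.
\end{definition}

Let $W_1,W_2,\dots$ be independent centred Gaussian fields on $S$ with
\begin{equation}\label{Wk}
\E[W_k(x)W_k(y)]=\ip{x,y}^k .
\end{equation}
By Schoenberg \cite{Sch42}, the Gaussian isotropic fields on $S$ are, in
distribution, the fields
\begin{equation}\label{rep}
X(x)=Z+\sum_{k=1}^\infty A_k^{1/2}\,W_k(x),
\end{equation}
where the $A_k\ge0$ are constants with a finite sum and $Z$ is normal and
independent of $(W_k)_k$. The corresponding result for $\cH$ is in \cite{Sch38}.

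In general, normality of low-dimensional marginals says little about a process.
F\"ollmer, Wu and Yor \cite{FWY} constructed, for every $k$, a process that is
not a Brownian motion but has the same $k$-dimensional marginals. Isotropy does
not help in finite dimension, see Example~\ref{E:finite}.

An infinite symmetry group can change this. Freedman \cite{Freedman} showed that
an infinite rotatable sequence is a mixture of Gaussian sequences. This is the
case of a linear field; see \cite[Chapter~8]{Kallenberg} for multilinear ones.
The result closest to ours is due to Zheng and Zhou \cite{ZZ}: an infinite
exchangeable sequence is Gaussian if its first two terms are jointly Gaussian.
This answered a question going back to Newman, see \cite{Aldous}. For an
isotropic field with Gaussian pairs, their theorem gives joint normality at the
vertices of a regular simplex. It leaves open what happens at any other
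configuration of three or more points. We know of no printed statement of the
question for fields, but it is the natural continuous counterpart of the one for
sequences. We answer it completely, and under a weaker hypothesis.

In the first part of the paper we consider functions of a Gaussian vector. We
show (Theorem~\ref{T:chaos}) that if the change in such a function under one
fixed amount of noise is asymptotically normal, then so is the function itself,
and so are all its chaos components.

In the second part we turn to fields. The main result is
Theorem~\ref{T:sphere}: if $X$ is isotropic on $S$ and $X(x)-X(y)$ is normal for
one pair with $0<\ip{x,y}<1$, then $X$ has the form \eqref{rep} with random $Z$
and $A_k$. The $A_k$ are constants if every increment is normal
(Corollary~\ref{C:sphere}). Theorem~\ref{T:space} is the version for $\cH$. It
shows that a field with isotropic increments, $X(0)=0$ and
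$X(x)\sim N(0,\norm x)$ is L\'evy's Brownian motion (Corollary~\ref{C:Levy}).
Section~\ref{S:array} treats exchangeable arrays, where the increment is
replaced by an alternating sum of four entries.

In the third part, Section~\ref{S:opt}, we show by examples that the assumptions
are needed, and state some problems. The appendix contains a lemma on random
characteristic functions.

\begin{remark}\label{R:method}
We map $\cH$ into $\bbR^n$ by independent Gaussian vectors and compute
characteristic functions conditionally. Conditional characteristic functions of
Gaussian projections were used by Janson \cite[Section~5]{JansonDC} to pass
between $\cH$ and finite dimensions; we condition on the field instead of on the
projection. The other known ingredients are the rigidity phenomenon of
\cite{ZZ}, a lower bound for the Hessian of the logarithm of a smoothed positive
function (used for example by Eldan and Lee \cite{EL}), and Chatterjee's second
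order Poincar\'e inequality \cite{Chatterjee}. The new step is
Lemma~\ref{L:hess}, where the Hessian bound is applied to $e^{\theta f}$ for
large positive and negative $\theta$.
\end{remark}

\section{Some notation}\label{S:not}

We write $\dto$ and $\pto$ for convergence in distribution and in probability,
and $\hat\eta(t):=\int e^{\ii ty}\dd\eta(y)$. The Euclidean norm of a vector,
matrix or tensor is $|\cdot|$, and $\opnorm\cdot$ is the operator norm of a
matrix. Constants $C$ never depend on a dimension.

$\gamma$ is the standard Gaussian measure on $\bbR^d$, and
$\zeta,\zeta_1,\zeta_2,\dots$ are independent with distribution $\gamma$. For a
unit vector $x\in\bbR^s$ let $\zeta(x):=\sum_{a=1}^s x_a\zeta_a$. For
$0\le r\le1$ let $\zeta^r:=r\zeta+\sqrt{1-r^2}\,\zeta_1$.

Let $J_k$ be the projection of $L^2(\gamma)$ onto the $k$th chaos, and let
\begin{equation}\label{Pr}
P_rg(z):=\E g\bigl(rz+\sqrt{1-r^2}\,\zeta\bigr),
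\qquad\text{so that}\quad P_r=\sum_{k\ge0}r^kJ_k .
\end{equation}
We use the following standard facts, see e.g.\ \cite{JansonGHS}. If $g$ is smooth
and its derivatives of order at most $j$ are in $L^2(\gamma)$, then
\begin{equation}\label{sob}
\int|\nabla^jg|^2\dd\gamma
=\sum_k k(k-1)\dotsm(k-j+1)\int (J_kg)^2\dd\gamma .
\end{equation}
For $g\in L^2(\gamma)$ and $0<r<1$, the function $P_rg$ is smooth and
\begin{equation}\label{grad}
|\nabla^jP_rg|\le C_{j,r}\,(P_rg^2)^{1/2}.
\end{equation}
(Differentiate the Gaussian kernel and use Bessel's inequality.) By
hypercontractivity, for $p<\infty$,
\begin{equation}\label{hyper}
\norm{\nabla^jJ_kg}_{L^p(\gamma)}\le C_{j,k,p}\norm g_{L^2(\gamma)} .
\end{equation}
The variables $J_kg(\zeta(x))$ and $J_{k'}g(\zeta(y))$ are uncorrelated for
$k\ne k'$, and for $k=k'\ge1$ their covariance is
$\ip{x,y}^k\int(J_kg)^2\dd\gamma$.

Let $F$ be a polynomial in a standard Gaussian vector, with mean $0$ and variance
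$\sigma^2>0$. Put $\kappa_1:=(\E|\nabla F|^4)^{1/4}$ and
$\kappa_2:=(\E\opnorm{\nabla^2F}^4)^{1/4}$. By \cite[Theorem~2.2]{Chatterjee},
the total variation distance between $F$ and $N(0,\sigma^2)$ is at most
$2\sqrt5\,\kappa_1\kappa_2/\sigma^2$. Hence
\begin{equation}\label{chat}
\bigl|\E e^{\ii F}-e^{-\sigma^2/2}\bigr|
\le\min\bigl(\sigma^2,\,4\sqrt5\,\kappa_1\kappa_2/\sigma^2\bigr)
\le3(\kappa_1\kappa_2)^{1/2}.
\end{equation}
The final bound holds for $\sigma=0$ too.

Let $0<q<1$. A \emph{$q$-chain} is a sequence of unit vectors
$x_0,\dots,x_L$ with $\ip{x_{l-1},x_l}=q$ for all $l$. In dimension at least $3$,
two unit vectors at an angle at most $2\arccos q$ are joined by a $q$-chain with
two steps. Hence any two unit vectors are joined by one with $L$ steps, where $L$
depends on $q$ only.

\section{Functions of a Gaussian vector}\label{S:gauss}

In this section $q\in(0,1)$ is fixed and $\rho:=\sqrt q$. Let
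$f_n=f_n(\omega,z)$ be jointly measurable random functions of $z\in\bbR^{d_n}$,
independent of the Gaussian vectors. The operators $P_r$, $J_k$ and $\nabla$ act
on $z$, while $\norm\cdot_p$ is the $L^p$ norm in $(\omega,z)$ together. In the
three lemmas below we assume that
\begin{gather}
\sup_n\E e^{\theta|f_n(\zeta)|}<\infty
\qquad\text{for every }\theta>0,\label{A1}\\
f_n(\zeta)-f_n(\zeta^q)\dto N(0,2v)
\qquad\text{for some }v\ge0.\label{A2}
\end{gather}
Let $m_n:=P_\rho f_n$, and let $\eta_n$ be the conditional distribution of
$f_n(\zeta^\rho)$ given $\omega$ and $\zeta$. Thus $\eta_n$ is a random
probability measure with mean $m_n(\zeta)$.

\begin{lemma}\label{L:cond}
For all real $\theta$ and $t$,
\begin{gather}
\log P_\rho e^{\theta f_n}(\zeta)-\theta m_n(\zeta)\pto\theta^2v/2,
\label{mgf}\\
\hat\eta_n(t)-e^{\ii tm_n(\zeta)-vt^2/2}\pto0.\label{chf}
\end{gather}
\end{lemma}

\begin{proof}
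Two conditionally independent copies of $\zeta^\rho$, given $\zeta$, have the
same joint distribution as $(\zeta,\zeta^q)$. Hence \eqref{A2} says that
$\E|\hat\eta_n(t)|^2\to e^{-vt^2}$. By \eqref{A1}, the random measures $\eta_n$
are tight. Suppose that $\eta_n\dto\eta$ along a subsequence. Then
$\E|\hat\eta(t)|^2=e^{-vt^2}$, and Lemma~\ref{L:hardy} shows that $\eta$ is a.s.\
normal with variance $v$.

Let $h$ be continuous, of at most exponential growth. By \eqref{A1},
$\int h\dd\eta_n$ can be approximated in $L^1$, uniformly in $n$, by integrals of
bounded continuous functions. Hence such integrals converge jointly in
distribution to the corresponding integrals over $\eta$. Taking $h(y)=y$,
$e^{\theta y}$ and $e^{\ii ty}$ gives \eqref{mgf} and \eqref{chf} along the
subsequence. The limits do not depend on the subsequence, and the lemma follows.
\end{proof}

\begin{lemma}\label{L:hess}
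For every $k\ge1$,
$\bigl\lVert\,\opnorm{\nabla^2J_kf_n}\bigr\rVert_4\to0$.
\end{lemma}

\begin{proof}
\emph{Step 1: Differentiating \eqref{mgf}.}
Fix a real $\theta$ and let
\begin{equation}
u_n:=P_\rho e^{\theta f_n},\qquad
w_{n,\theta}:=\log u_n-\theta m_n-\theta^2v/2 .
\end{equation}
By \eqref{grad}, \eqref{A1} and Jensen's inequality, $\nabla^ju_n$ and
$\nabla^jm_n$ are bounded in $L^p$, uniformly in $n$, for every $j\ge0$ and
$p<\infty$. So is $1/u_n\le P_\rho e^{-\theta f_n}$, and therefore so is
$\log u_n$. For $j\ge1$, $\nabla^j\log u_n$ is a sum of boundedly many tensor
products of factors $\nabla^iu_n/u_n$. Thus every $\nabla^jw_{n,\theta}$ is
bounded in every $L^p$. In particular, \eqref{mgf} implies
$\norm{w_{n,\theta}}_2\to0$.

Splitting the sum in \eqref{sob} at an integer $K\ge2$ yields
\begin{equation}
\norm{\nabla^2w_{n,\theta}}_2^2
\le K^2\norm{w_{n,\theta}}_2^2
+\frac1{K-1}\norm{\nabla^3w_{n,\theta}}_2^2 .
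\end{equation}
We let first $n$ and then $K$ tend to infinity, and obtain
\begin{equation}\label{w2}
\norm{\nabla^2w_{n,\theta}}_2\to0 .
\end{equation}

\emph{Step 2: The Hessian of $m_n$.}
Writing out the kernel in \eqref{Pr}, we have
\begin{equation}
u_n(z)\,e^{q|z|^2/(2(1-q))}
=\int e^{\rho\, y\cdot z/(1-q)}\dd\mu(y)
\end{equation}
for a positive measure $\mu$ that depends on $n$, $\theta$ and $\omega$. The
logarithm of the right-hand side is convex in $z$. Hence, as symmetric matrices,
\begin{equation}
\theta\,\nabla^2m_n+\nabla^2w_{n,\theta}
=\nabla^2\log u_n\ge-\frac q{1-q}\,I .
\end{equation}
The right-hand side does not depend on $\theta$. Using both $\theta$ and
$-\theta$, with $\theta>0$, we find
\begin{equation}
\opnorm{\nabla^2m_n}\le\frac1\theta
\Bigl(\frac q{1-q}+|\nabla^2w_{n,\theta}|+|\nabla^2w_{n,-\theta}|\Bigr).
\end{equation}
Since $\theta$ is arbitrarily large, \eqref{w2} implies
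\begin{equation}\label{m2}
\bigl\lVert\,\opnorm{\nabla^2m_n}\bigr\rVert_2\to0 .
\end{equation}

\emph{Step 3: The chaos components.}
For $0<r<1$ we have $\nabla^2P_rm_n=r^2P_r\nabla^2m_n$. Hence, by Jensen's
inequality, \eqref{m2} holds also for $P_rm_n$.

The linear span of the sequences $(r^j)_{j\ge0}$, $0<r<1$, is dense in $c_0$ by
the Stone--Weierstrass theorem. Given $\varepsilon>0$, there are thus finitely
many $b_i$ and $r_i$ with
$\bigl|\sum_ib_ir_i^j-\mathbf 1\{j=k\}\bigr|\le\varepsilon$ for all $j\ge0$. By
\eqref{Pr} and \eqref{sob},
\begin{equation}
\Bigl\lVert\nabla^2\Bigl(\sum_ib_iP_{r_i}m_n-J_km_n\Bigr)\Bigr\rVert_2
\le\varepsilon\norm{\nabla^2m_n}_2\le C\varepsilon .
\end{equation}
Since $\opnorm\cdot\le|\cdot|$ and $\varepsilon$ is arbitrary, \eqref{m2} holds
for $J_km_n=\rho^kJ_kf_n$.

Finally, \eqref{hyper} and \eqref{A1} give
$\norm{\nabla^2J_kf_n}_8\le C\norm{f_n}_8\le C$. The convergence therefore holds
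in $L^4$ too.
\end{proof}

Define the random variables
\begin{equation}\label{Akn}
A_{k,n}:=\int(J_kf_n)^2\dd\gamma,\qquad k\ge1 .
\end{equation}

\begin{lemma}\label{L:clt}
Let $x_1,\dots,x_s$ be unit vectors in $\bbR^s$, let $c_{kl}$ be real numbers,
and let $F_n:=\sum_{k=1}^K\sum_{l=1}^sc_{kl}\,J_kf_n(\zeta(x_l))$. Then
\begin{equation}\label{clt}
\E\bigl(e^{\ii F_n}\bigm|\omega\bigr)
-\exp\Bigl(-\frac12\sum_{k=1}^KA_{k,n}
\sum_{l,l'}c_{kl}c_{kl'}\ip{x_l,x_{l'}}^k\Bigr)\pto0 .
\end{equation}
\end{lemma}

\begin{proof}
Given $\omega$, $F_n$ is a polynomial in $(\zeta_1,\dots,\zeta_s)$ with mean $0$,
and its variance is the sum over $k$ in \eqref{clt}. Each map
$(\zeta_1,\dots,\zeta_s)\mapsto\zeta(x_l)$ is linear with norm $1$. Hence the
conditional versions of $\kappa_1$ and $\kappa_2$ satisfy
$\E\kappa_1^4\le C$, by \eqref{hyper} and \eqref{A1}, and $\E\kappa_2^4\to0$, by
Lemma~\ref{L:hess}. Now apply \eqref{chat}.
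\end{proof}

For non-random functions, the exponential moments can be dispensed with.

\begin{theorem}\label{T:chaos}
Let $f_n\in L^2(\gamma)$ be non-random functions with mean $0$ such that
$f_n(\zeta)^2$ is uniformly integrable and $A_{k,n}\to a_k$ for every $k\ge1$.
Suppose that \eqref{A2} holds for one $q\in(0,1)$. Then the variables
$J_kf_n(\zeta)$, $k\ge1$, converge jointly in distribution to independent
$N(0,a_k)$ variables, and
\begin{equation}\label{fn}
f_n(\zeta)\dto N\Bigl(0,\,v+\sum_{k\ge1}q^ka_k\Bigr).
\end{equation}
\end{theorem}

\begin{proof}
By considering subsequences, we may assume that $f_n(\zeta)\dto Y$ for some $Y$.
Take a $q$-chain with $x_0\perp x_L$. Then $f_n(\zeta(x_0))-f_n(\zeta(x_L))$ is a
sum of $L$ terms, each satisfying \eqref{A2}. Thus, if $Y'$ is an independent
copy of $Y$, then $Y-Y'$ is distributed as a sum of $L$ (possibly dependent)
normal variables. By Fubini's theorem, $\E e^{\theta|Y|}<\infty$ for all
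$\theta$.

Let $f_n^b$ be $f_n$ clipped to $[-b,b]$. For fixed $b$ and $\theta$,
$\lim_n\E e^{\theta|f_n^b(\zeta)|}\le\E e^{\theta|Y|}$. Hence $f_n^{b_n}$
satisfies \eqref{A1} if $b_n\to\infty$ slowly enough. By uniform integrability,
$\norm{f_n-f_n^{b_n}}_2\to0$. We may thus assume \eqref{A1}, at the price that
the mean of $f_n$ only tends to $0$.

Lemma~\ref{L:clt} with $s=1$ now gives the first claim. The tails of the series
$m_n=\sum_k\rho^kJ_kf_n$ are uniformly small in $L^2$, so
$m_n(\zeta)\dto N(0,\sum_kq^ka_k)$. Taking expectations in \eqref{chf} yields
\eqref{fn}.
\end{proof}

\begin{remark}
The chaos components are usually shown to be asymptotically normal by the fourth
moment theorem \cite{NP,PT}. If the tails of the chaos expansions are uniformly
small, this also gives \eqref{A2}. Theorem~\ref{T:chaos} shows that, conversely,
\eqref{A2} can hold only in this way. Normality of $f_n(\zeta)$ itself is not
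enough, as the function $\Psi$ in Example~\ref{E:orth} shows.
\end{remark}

\section{Fields on the sphere}\label{S:sphere}

Let $X$ be an isotropic field on $S$. The distribution of
$(X(x_1),\dots,X(x_s))$ depends only on the Gram matrix of the points. It
depends continuously on this matrix, since the points may be taken to be the
columns of its square root. We may assume that $X$ is jointly measurable.

For $0<q<1$, we say that $X$ is \emph{normal at $q$} if $X(x)-X(y)$ is normal for
one, and thus every, pair with $\ip{x,y}=q$. By symmetry the mean is then $0$.

\begin{lemma}\label{L:mom}
If $X$ is normal at some $q\in(0,1)$, then for every $\theta>0$,
\begin{equation}\label{mom}
\sup_{x,y\in S}\E e^{\theta|X(x)-X(y)|}<\infty .
\end{equation}
Moreover, the function $D$ defined by
$D(\ip{x,y}):=\frac12\E(X(x)-X(y))^2$ is continuous on $[-1,1]$, with $D(1)=0$.
\end{lemma}

\begin{proof}
Join $x$ and $y$ by a $q$-chain with $L$ steps and use the convexity of the
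exponential function. This gives \eqref{mom}. The continuity of $D$ then follows
by uniform integrability.
\end{proof}

\begin{theorem}\label{T:sphere}
Let $X$ be an isotropic field on $S$, continuous in probability, and let
$0<q<1$. Then the following are equivalent:
\begin{enumerate}
\item $X(x)-X(y)\sim N(0,2v)$ when $\ip{x,y}=q$.
\item $X$ has the same finite-dimensional distributions as the field
\eqref{rep}, for some random variables $Z$ and $A_k\ge0$ such that
$(Z,A_1,A_2,\dots)$ is independent of $(W_k)_k$ and
\begin{equation}\label{lin}
\sum_{k=1}^\infty A_k(1-q^k)=v\qquad\text{a.s.}
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
(ii)$\implies$(i): Condition on $(A_k)_k$ and use \eqref{Wk}.

(i)$\implies$(ii): Identify $\bbR^n$ with a subspace of $\cH$ and define, for
$z\in\bbR^n\setminus\{0\}$,
\begin{equation}
Z_n:=\int X(z/|z|)\dd\gamma(z),\qquad f_n(z):=X(z/|z|)-Z_n .
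\end{equation}
Fix $x_o\in S$. By Lemma~\ref{L:mom}, the integral exists a.s.\ and
$Z_n-X(x_o)$ is bounded in $L^1$; hence $(Z_n)_n$ is tight. Jensen's inequality
and \eqref{mom} show that \eqref{A1} holds.

Let $x_1,\dots,x_s$ be unit vectors in $\bbR^s$. By the law of large numbers, the
Gram matrix of the vectors $\zeta(x_l)/|\zeta(x_l)|\in\bbR^n$ converges in
probability, as $n\to\infty$, to that of the $x_l$. Consequently,
\begin{equation}\label{fdd}
\bigl(Z_n+f_n(\zeta(x_l))\bigr)_{l\le s}\dto\bigl(X(x_l)\bigr)_{l\le s}.
\end{equation}
In particular, (i) implies \eqref{A2}, so the lemmas in Section~\ref{S:gauss}
apply.

We next control the high chaos components. For $0\le r<1$, \eqref{fdd} and
\eqref{A1} yield
\begin{equation}\label{Dr}
\E\sum_{k\ge1}A_{k,n}(1-r^k)
=\tfrac12\E\bigl(f_n(\zeta)-f_n(\zeta^r)\bigr)^2\to D(r).
\end{equation}
Hence $\limsup_n\E\sum_{k>K}A_{k,n}\le D(r)/(1-r^K)$. Letting $K\to\infty$ and
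then $r\to1$, we obtain
\begin{equation}\label{tail}
\lim_{K\to\infty}\limsup_{n\to\infty}\E\sum_{k>K}A_{k,n}=0 .
\end{equation}
By \eqref{Dr} with $r=0$ and \eqref{tail}, the sequences $(A_{k,n})_k$ are tight
in $\ell^1$. Choose a subsequence along which $(Z_n,(A_{k,n})_k)$ converges in
distribution in $\bbR\times\ell^1$, say to $(Z,(A_k)_k)$.

Let $c_1,\dots,c_s$ be real. Since $J_0f_n=0$, replacing $f_n$ by
$\sum_{k=1}^KJ_kf_n$ changes $\sum_lc_lf_n(\zeta(x_l))$ by at most
$\sum_l|c_l|\,(\E\sum_{k>K}A_{k,n})^{1/2}$ in $L^2$. Note also that $Z_n$ is a
function of $\omega$. We may thus combine \eqref{fdd}, Lemma~\ref{L:clt} and
\eqref{tail}. Letting $n\to\infty$ along the subsequence and then $K\to\infty$,
we find
\begin{equation}\label{cf}
\E e^{\ii\sum_lc_lX(x_l)}
=\E\exp\Bigl(\ii Z\sum_lc_l
-\frac12\sum_{k\ge1}A_k\sum_{l,l'}c_lc_{l'}\ip{x_l,x_{l'}}^k\Bigr).
\end{equation}
This is the characteristic function of the field \eqref{rep}.

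Finally, (i) and \eqref{cf} give
$\E\exp\bigl(-t^2\sum_kA_k(1-q^k)\bigr)=e^{-vt^2}$ for all $t$. The uniqueness
of Laplace transforms yields \eqref{lin}.
\end{proof}

\begin{corollary}\label{C:sphere}
Suppose that $X$ is isotropic on $S$ and continuous in probability, and that it
is normal at every $q$ in a set with an accumulation point in $(0,1)$. Then the
$A_k$ in Theorem~\ref{T:sphere} are a.s.\ constant. Thus, in distribution, $X$ is
the sum of a centred Gaussian field and an independent random constant $Z$. If
furthermore $X(x)$ is normal, then $X$ is a Gaussian field.
\end{corollary}

\begin{proof}
Take the representation given by one such $q$. By the last step of the preceding
proof, $\sum_kA_k(1-r^k)$ is a.s.\ constant for every $r$ in the set. Let
$(A_k')_k$ be an independent copy of $(A_k)_k$. Then, a.s., the power series
$\sum_k(A_k-A_k')(1-r^k)$ vanishes on a countable set with an accumulation point
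in $(0,1)$. Hence $A_k=A_k'$ a.s.\ for every $k$, so $A_k$ is constant.

If $X(x)$ is normal, then so is $Z$, by Cram\'er's theorem \cite{Cramer} that
independent summands of a normal variable are normal.
\end{proof}

\section{Fields on Hilbert space}\label{S:space}

We obtain the results for $\cH$ by using large spheres. By isotropy, the
distribution of an increment $X(x)-X(y)$ depends only on the distance
$\norm{x-y}$.

\begin{theorem}\label{T:space}
Let $X$ be a field on $\cH$ with isotropic increments, continuous in probability.
\begin{enumerate}
\item Suppose that $X(x)-X(y)$ is normal for one pair $x\ne y$. Then the
increments are those of a mixture of centred Gaussian fields. More precisely,
there is a random function $V:[0,\infty)\to[0,\infty)$ with $V(0)=0$ such that,
whenever $\sum_lc_l=0$,
\begin{equation}\label{vario}
\E e^{\ii\sum_lc_lX(x_l)}
=\E\exp\Bigl(\frac14\sum_{l,l'}c_lc_{l'}V(\norm{x_l-x_{l'}})\Bigr).
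\end{equation}
\item Suppose that the increments are normal for a set of distances with an
accumulation point in $(0,\infty)$. Then $X-X(0)$ is a centred Gaussian field.
\item If in \textup{(ii)} $X$ is stationary and isotropic, and $X(0)$ is normal,
then $X$ is a Gaussian field.
\end{enumerate}
\end{theorem}

\begin{proof}
(i): Let $r_0$ be the given distance, let $R>r_0$, and let $e\in S$. The field
$x\mapsto X(Re+Rx)-X(Re)$ is isotropic on $S$, and its distribution does not
depend on $e$. It is normal at $1-r_0^2/(2R^2)\in(0,1)$. Let $A_k^{R}$ be the
variables given by Theorem~\ref{T:sphere}, and define
\begin{equation}
V_R(r):=2\sum_{k\ge1}A_k^R\Bigl(1-\Bigl(1-\frac{r^2}{2R^2}\Bigr)^k\Bigr),
\qquad 0\le r\le\sqrt2R .
\end{equation}
Extend $V_R$ continuously by a constant. By \eqref{cf}, the identity
\eqref{vario} holds with $V_R$ for points on the sphere with centre $Re$ and
radius $R$ whose mutual distances are at most $\sqrt2R$.

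The function $s\mapsto V_R(\sqrt s)$ is increasing and concave, and it vanishes
at $0$. Moreover, if $\norm x=r\le\sqrt2R$, then $\E V_R(r)=\E(X(x)-X(0))^2$.
This is finite by Lemma~\ref{L:mom}, and does not depend on $R$. By the
Arzel\`a--Ascoli theorem, the functions $V_R$ are therefore tight for locally
uniform convergence on $(0,\infty)$. Let $V$ be a limit in distribution along
some sequence $R\to\infty$, and put $V(0):=0$.

Given distinct points $x_1,\dots,x_s$, choose $e$ orthogonal to all of them. For
large $R$, the points
\begin{equation}
x_l^R:=x_l+\Bigl(R-\sqrt{R^2-\norm{x_l}^2}\Bigr)e
\end{equation}
lie on the sphere above, and $x_l^R\to x_l$. We apply \eqref{vario} to $x_l^R$
and $V_R$. The exponent on the right-hand side is non-positive, so we may let
$R\to\infty$, and \eqref{vario} follows.

(ii): For large $R$, Corollary~\ref{C:sphere} shows that $V_R$ is non-random.
Hence so is $V$, and \eqref{vario} is a Gaussian characteristic function.

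(iii): Now the field $x\mapsto X(Re+Rx)$ is itself isotropic on $S$, and for
large $R$ it is Gaussian by Corollary~\ref{C:sphere}. Hence $(X(x_l^R))_l$ is a
Gaussian vector, and so is its limit $(X(x_l))_l$.
\end{proof}

\begin{corollary}\label{C:Levy}
Let $0<\alpha\le2$. Let $X$ be a field on $\cH$ with isotropic increments such
that $X(0)=0$ and $X(x)\sim N(0,\norm x^\alpha)$ for every $x$. Then $X$ is a
centred Gaussian field with
\begin{equation}
\E[X(x)X(y)]=\tfrac12\bigl(\norm x^\alpha+\norm y^\alpha-\norm{x-y}^\alpha\bigr).
\end{equation}
Thus $X$ is L\'evy's Brownian motion if $\alpha=1$, and its fractional version
otherwise.
\end{corollary}

\begin{proof}
We have $X(x)-X(y)\sim N(0,\norm{x-y}^\alpha)$. This gives continuity in
probability as well as the covariance, and Theorem~\ref{T:space}(ii) applies.
\end{proof}

\section{Exchangeable arrays}\label{S:array}

An array $(X_{ij})_{i,j\ge1}$ is \emph{separately exchangeable} if its
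distribution is invariant under finite permutations of the rows and,
independently, of the columns. By the Aldous--Hoover theorem, see
\cite[Section~14]{Aldous}, we may then assume that
\begin{equation}\label{AH}
X_{ij}=G(U,U_i,U_j',U_{ij}),
\end{equation}
where $G$ is measurable and all its arguments are independent and uniform on
$[0,1]$. Here one normal variable characterizes the additive model with normal
errors.

\begin{theorem}\label{T:array}
Let $(X_{ij})$ be separately exchangeable. Then
\begin{equation}\label{tetrad}
X_{11}-X_{12}-X_{21}+X_{22}\sim N(0,4\sigma^2)
\end{equation}
if and only if the array is distributed as $(B_i+B_j'+\sigma N_{ij})$, where the
$N_{ij}$ are independent standard normal variables, independent of
$(B_i,B_j')_{i,j}$.
\end{theorem}

\begin{proof}
The sufficiency is clear, so assume \eqref{tetrad}. Let
\begin{equation}
\Phi_t(a,u,w):=\E e^{\ii tG(a,u,w,U_{11})}.
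\end{equation}
Given $(U,U_1',U_2')$, the variables $X_{i1}-X_{i2}$ are independent and
identically distributed. Lemma~\ref{L:hardy} shows that their conditional
distribution is normal with variance $2\sigma^2$. Thus, for a.e.\ $(a,w,w')$ and
all $t$,
\begin{equation}\label{gram}
\int_0^1\Phi_t(a,u,w)\overline{\Phi_t(a,u,w')}\dd u
=e^{\ii tM(a,w,w')-\sigma^2t^2},
\end{equation}
where $M$ is the conditional mean. Taking conditional expectations in
$X_{11}-X_{12}=(X_{11}-X_{13})-(X_{12}-X_{13})$ gives
$M(a,w,w')=M(a,w,w'')-M(a,w',w'')$ a.e. By Fubini's theorem we can fix $w''$, and
obtain a function $b$ with $M(a,w,w')=b(a,w)-b(a,w')$ a.e.

Fix a rational $t$ and a typical $a$. Let
$g(w):=e^{-\ii tb(a,w)}\Phi_t(a,\cdot,w)\in L^2[0,1]$, and let
$\bar g:=\int_0^1g(w)\dd w$. By \eqref{gram},
$\ip{g(w),g(w')}=e^{-\sigma^2t^2}$ for a.e.\ $(w,w')$. Hence
$\norm{\bar g}^2=e^{-\sigma^2t^2}$, and $h:=g-\bar g$ satisfies
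$\ip{h(w),h(w')}=0$ a.e. The covariance operator of $h$ has squared
Hilbert--Schmidt norm $\iint|\ip{h(w),h(w')}|^2\dd w\dd w'=0$, so $h=0$ a.e.

Consequently, the conditional distribution of $X_{11}-b(U,U_1')$ given
$(U,U_1,U_1')$ is a.s.\ a function $\eta$ of $(U,U_1)$ only, and
$\E|\hat\eta(t)|^2=e^{-\sigma^2t^2}$. By Lemma~\ref{L:hardy} again,
$\eta=N(\beta(U,U_1),\sigma^2)$ for some function $\beta$. The entries in
\eqref{AH} are conditionally independent given $U$ and all $U_i$ and $U_j'$. The
result follows with $B_i:=\beta(U,U_i)$ and $B_j':=b(U,U_j')$.
\end{proof}

\section{Optimality of the assumptions}\label{S:opt}

Theorem~\ref{T:sphere} shows that mixtures really occur when only one increment
is normal, since any random solution of \eqref{lin} is allowed. We now consider
the other assumptions.

\begin{example}\label{E:finite}
The dimension has to be infinite. Let $n\ge3$, and give the space of symmetric
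$n\times n$ matrices the inner product $\operatorname{tr}(TB)$. Let $e_3(B)$ be
the third elementary symmetric function of the eigenvalues of $B$. The function
$\ii e_3(B)e^{-|B|^2/4}$ is the Fourier transform of a real polynomial times
$e^{-|T|^2}$. Hence, for small $\varepsilon>0$,
\begin{equation}
e^{-|B|^2/2}+\ii\varepsilon\,e_3(B)e^{-|B|^2/4}
\end{equation}
is the characteristic function of a random symmetric matrix $T$, whose
distribution is invariant under orthogonal conjugation.

The field $X(x):=x\cdot Tx$ is isotropic on the unit sphere of $\bbR^n$. Since
$e_3$ vanishes on matrices of rank at most $2$, all pairs $(X(x),X(y))$ are
Gaussian. However, for orthonormal $x_1,x_2,x_3$, the characteristic function of
$X(x_1)+X(x_2)-2X(x_3)$ is not real. Thus the increments are not a mixture of
centred Gaussian ones.
\end{example}

\begin{example}\label{E:orth}
Theorem~\ref{T:sphere} fails for $q=0$. Let $\Psi(t):=-t$ for $|t|\le1$ and
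$\Psi(t):=t$ otherwise, and let $X:=\Psi(W_1)$. The values of $X$ along an
orthonormal sequence are independent $N(0,1)$ variables, so the increments at
$q=0$ are normal.

If $X$ were of the form \eqref{rep}, the same fact would force $Z=0$ and
$\sum_kA_k=1$. Off the lines $t_1=\pm t_2$, the pair $(X(x),X(y))$ would then
have a continuous density. But for $0<\ip{x,y}<1$ its density jumps across the
line $t_1=1$.
\end{example}

\begin{example}\label{E:cont}
Continuity cannot be omitted. Regard $\cH$ as a discrete group. Let
$\chi:\cH\to\bbR/\mathbb Z$ be a Haar distributed character, and let $U$ be
uniform on $\bbR/\mathbb Z$ and independent of $\chi$. Put
$X(x):=Q(\chi(x)+U)$, where $Q$ is the standard normal quantile function on
$(0,1)$.

Then $X$ is stationary and isotropic, and its values at any two distinct points
are independent $N(0,1)$ variables. If \eqref{vario} held, then $V(r)=2$ a.s.\
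for each $r>0$, and the vector $(X(jx)-X(0))_{j=1}^3$ would have a density for
$x\ne0$. But this vector is a piecewise smooth function of the two variables $U$
and $\chi(x)$.
\end{example}

Our proofs use compactness and give no rates. They also use that $q$ is
positive, since $\rho=\sqrt q$. This leaves two questions.

\begin{problem}
Let $X$ be an isotropic field on the unit sphere of $\bbR^n$ whose increments
are normal, with variances given by a fixed continuous function of the angle.
How far from Gaussian can the joint distribution of a fixed number of increments
be, as a function of $n$?
\end{problem}

\begin{problem}
Does Theorem~\ref{T:sphere} hold for $-1<q<0$?
\end{problem}

\appendix

\section{A lemma on random characteristic functions}

The following lemma is a version of the theorem of Zheng and Zhou \cite{ZZ}. We
claim no novelty for it, or for the use of an uncertainty principle in this
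connection. We give a proof because we assume only that a difference is normal.

We use the uncertainty principle of Bonami, Demange and Jaming
\cite[Theorem~1.1]{BDJ}, in dimension one. It says that if $\psi\in L^2(\bbR)$
and
\begin{equation}\label{bdj}
\iint\frac{|\psi(y)|\,|\hat\psi(t)|\,e^{|yt|}}{(1+|y|+|t|)^{N}}\dd y\dd t<\infty,
\end{equation}
then $\psi(y)=p(y)e^{-ay^2}$, where $a>0$ and $p$ is a polynomial of degree less
than $(N-1)/2$.

\begin{lemma}\label{L:hardy}
Let $\eta$ be a random probability measure on $\bbR$ and let $v\ge0$. If
$\E|\hat\eta(t)|^2=e^{-vt^2}$ for all real $t$, then $\eta$ is a.s.\ a normal
distribution with variance $v$.
\end{lemma}

\begin{proof}
If $v=0$, then a.s.\ $|\hat\eta|\equiv1$, and $\eta$ is a point mass. Otherwise we
may by scaling assume that $v=1/2$.

Let $\psi$ be the convolution of $\eta$ with its reflection. Then $\psi$ is a
probability measure, $\hat\psi=|\hat\eta|^2\ge0$, and $\E\psi=N(0,1)$. By
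Tonelli's theorem, both
\begin{equation}
\int\frac{e^{y^2/2}}{(1+|y|)^{5/4}}\dd\psi(y)
\qquad\text{and}\qquad
\int\frac{e^{t^2/2}\,\hat\psi(t)}{(1+|t|)^{5/4}}\dd t
\end{equation}
have finite expectations, and are thus a.s.\ finite. In that case $\psi$ has a
bounded density. Since $|yt|\le(y^2+t^2)/2$, this density satisfies \eqref{bdj}
with $N=5/2$. The polynomial $p$ is then constant, so $\psi=N(0,\tau)$ for some
random $\tau$.

From $\E e^{-\tau t^2/2}=e^{-t^2/2}$ we get $\tau=1$ a.s. By Cram\'er's theorem
\cite{Cramer}, $\eta$ is normal, and its variance is $\tau/2=v$.
\end{proof}

\end{document}
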